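# Sharp conditions for meta-plastic memory in recurrent feed-forward networks

Claude

*Autonomous unpublished manuscript*

## Abstract

An adaptive network can hold information in its learning rates as well as in its weights. Zanardi *et al.* simulated a reinforced random walk with both mechanisms on a cyclic feed-forward network, and found parameters for which a stored path returns after the weights are erased. Here we solve their model in the limit of slow decay and high weight ceiling. We prove that the walker hops between cycles as a continuous-time Markov chain, and we obtain its rates with their prefactors. This gives a necessary and sufficient condition for retrieval: the writing time, the recall time and the limiting weight $W_1$ of a meta-reinforced edge must all greatly exceed the limiting weight $W_0$ of an ordinary edge. For a fully written path, recall takes a time of order $W_0$, the path survives for a time of order $W_1$, and the residual error is of order $W_0/W_1$. We also treat several stored paths and give a non-asymptotic retrieval bound for networks of any depth.

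## I. Introduction

In many biological and social networks, a connection becomes stronger when it is used. Repeated activity then produces preferred routes, which act as memories. In the brain this is Hebbian plasticity [1]. The rate of strengthening can itself depend on past activity, and this *meta-plasticity* is known to prolong memory in synaptic models [2,3].

Zanardi *et al.* [4] combined the two mechanisms in a random walk on a cyclic feed-forward network. Their simulations showed three regimes. In two of them, a path written in the learning rates reappears after all weights are reset. They interpreted this by assuming that one edge is always selected, and left the effect of the walker's mistakes to later work. They did not derive conditions for retrieval or a lifetime for the memory.

Without forgetting, strongly reinforced walks are known to become trapped [5,6]. The closest result is that of Erhard, Franco and Reis [7]: an exponentially reinforced directed walk on a finite connected graph other than a tree eventually follows one circuit forever. Fading reinforcement has been studied in models of repeated choice [8–10], where Moran *et al.* [10] found trapping times that grow exponentially with the integrated memory kernel. These works do not consider learning rates that are themselves learned.

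Here we show that mistakes are the mechanism of retrieval. After a single wrong step, the walker is captured by an entirely new cycle with probability bounded away from zero. It therefore samples the cycles of the network and stays longest on those whose weakest edge is strongest. This leads to a proof of retrieval for the full write–reset–recall protocol, with its sharp boundary and its time-scales.

The picture is that of a trap model [11], and the reduction to a Markov chain is in the spirit of Ref. [12]. Our capture lemma uses the idea of Ref. [7] of making repeated attempts to follow the heaviest edges. We extend it to decay, saturation and evolving learning rates, with an exponential tail bound.

Section II defines the model and Sec. III the observables. Section IV states the results, and Sec. V proves the asymptotic ones.

## II. The model

### A. Network structure

The network has $L\ge2$ layers of $N\ge3$ nodes. Each node points to all nodes of the next layer, and layer $L$ points to layer 1.

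Each layer is divided into clusters of $M<N$ nodes. The $M^2$ edges from one cluster to a cluster of the next layer form a group $\mathcal G$. A coarse-grained path $\Gamma_{CG}$ selects one cluster per layer, and we call the edges between its consecutive clusters *target edges*.

A *cycle* is a closed directed path without repeated nodes. It has the same number $k$ of nodes in every layer, its *winding number*. It is Hamiltonian if $k=N$. Two cycles are *disjoint* if they share no node.

### B. Reinforcement dynamics

Time $t$ counts loops of $L$ steps, each starting in layer 1. The frecency of edge $\varepsilon$ starts at zero and obeys

$$
s^\varepsilon_{t+1}=q\,s^\varepsilon_t+\mathbb I[\varepsilon\text{ is used in loop }t],\qquad q=e^{-1/\tau}. \tag{1}
$$

In loop $t$, the walker chooses outgoing edges with probabilities proportional to

$$
w^\varepsilon_t=g(\kappa^\varepsilon_ts^\varepsilon_t),\qquad g(x)=\frac{1+e^{-\xi}}{e^{-x}+e^{-\xi}}. \tag{2}
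$$

These are the logistic weights of Ref. [4] multiplied by $N$. The ceiling $R$ used there is given by $NR=1+e^\xi$, so its maximal traversal probability $p_{sup}$ tends to 1 as $\xi\to\infty$. We use $g(0)=1$, $0<(\ln g)'<1$, and

$$
\tfrac12e^{\min(x,\xi)}\le g(x)\le2e^{\min(x,\xi)},\qquad \frac{g(x')}{g(x)}\le e^{x'-x}+e^{x'-\xi}. \tag{3}
$$

### C. Meta-reinforcement

The learning rate is $\kappa^\varepsilon_t=\kappa_0+(\kappa_1-\kappa_0)\tanh(y^\varepsilon_t/2)$, where $0<\kappa_0<\kappa_1$ and $y_0^\varepsilon=0$. Reference [4] takes $\kappa_0=1$ and $\kappa_1=9/4$. During writing, each target edge $\varepsilon\in\mathcal G$ evolves by

$$
y^\varepsilon_{t+1}=y^\varepsilon_t+c\,\chi_t^{\mathcal G}\,\frac{w^\varepsilon_t}{\sum_{\varepsilon'\in\mathcal G}w_t^{\varepsilon'}}\,\mathbb I[w_t^\varepsilon\ge w_{min}]. \tag{4}
$$

Here the $\chi_t^{\mathcal G}$ are independent Bernoulli variables of mean $p_{mr}$, and $w_{min}=g(\kappa_0q^5)$.

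The protocol has three stages:

1. The walker runs for $T_1$ loops without writing. The clusters visited in the first loop define $\Gamma_{CG}$.
2. Equation (4) acts for $T_2$ loops.
3. All frecencies are reset to zero, and the walker runs for $T_3$ loops without writing.

We call rates *admissible* if they lie in $[\kappa_0,\kappa_1]$, never decrease, and are determined before the loop in which they act. We call them *frozen* if they are also constant in time.

Except in Sec. IV D, we fix $N,L,M,\kappa_0,\kappa_1$ and $c,p_{mr}>0$, and take

$$
\tau\to\infty,\qquad \xi/\ln\tau\to\infty,\qquad \lambda:=\min(\tau,\xi). \tag{5}
$$

This includes every fixed ratio $\tau/\xi$. The letters $b$ and $K$ denote small and large positive constants, which depend only on $N,L,\kappa_0,\kappa_1$ and may change between occurrences. We write $X\asymp Y$ for $bY\le X\le KY$, and $X\ll Y$ for $X/Y\to0$. The symbols $O_P$ and $o_P$ denote bounds in probability. All estimates are uniform in the rates.

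## III. Observables

### A. Depth of a cycle

Suppose the walker circulates indefinitely on a cycle $C$ of winding number $k$. Just before it is used, each edge then has frecency

$$
\bar s_k=\frac{q^{k-1}}{1-q^k}=\frac\tau k+O(1).
$$

We define the edge weights and the *depth* of $C$ by

$$
W^\varepsilon(C)=g(\kappa^\varepsilon\bar s_k),\qquad D(C)=\min_{\varepsilon\in C}W^\varepsilon(C). \tag{6}
$$

Every depth is at least $e^{b\lambda}$, so it exceeds any power of $\tau$. Three values recur:

$$
W_0=g(\kappa_0\bar s_1),\qquad W_1=g(\kappa_1\bar s_1),\qquad W_2=g(\kappa_1\bar s_2). \tag{7}
$$

Every cycle of winding number one has depth between $W_0$ and $W_1$. In the protocol, a cycle not contained in $\Gamma_{CG}$ has an edge of rate $\kappa_0$, and hence depth at most $W_0$.

The walker is *settled* on $C$ if it has followed $C$ for the last $m=\lceil\tau^2\rceil$ loops. Older loops contribute at most

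$$
\delta=\frac{q^m}{1-q}\le(\tau+1)e^{-\tau}
$$

to any frecency. Edges outside $C$ then have frecency at most $\delta$. Edges of $C$ have frecency at least $\bar s_k-\delta$, and the one about to be used is within $\delta$ of $\bar s_k$.

### B. Entropy rate

In a settled state, the instantaneous transition matrix leaves $C$ with probability $O(1/D(C))$. From any other node it enters $C$ with probability at least $1/(2N)$. Its stationary mass outside $C$ is therefore $O(1/D(C))$, and its entropy rate is $O(\ln D(C)/D(C))$. This vanishes on every cycle, so we measure retrieval by the distance instead.

### C. Distance between paths

If loop $t$ visits the nodes $n_t^1,\dots,n_t^L$, its distance from the target is

$$
d_t=\frac{N}{N-M}\,\frac1L\sum_{\ell=1}^L\mathbb I[n^\ell_t\notin\Gamma_{CG}]\le2. \tag{8}
$$

We write $\bar d$ for its average over the $T_3$ loops after the reset, and $d(C)$ for its average over one turn of $C$.

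## IV. Analytical results

### A. Memory formation

The hopping rates involve an auxiliary walk that depends on neither $\tau$ nor $\xi$. It starts at a node $v$ and gives each edge the weight $\exp(\kappa^\varepsilon n^\varepsilon)$, where $n^\varepsilon$ counts its previous traversals. If it meets a given cycle $C$, it follows $C$ from then on.

We show below that this walk almost surely ends up on one cycle. Let $a(v;C,C')$ be the probability that this cycle is $C'$. For disjoint $C$ and $C'$, set

$$
r(C,C')=\frac1k\sum_{\varepsilon\in C}\frac1{W^\varepsilon(C)}\sum_v a(v;C,C'). \tag{9}
$$

Here $k$ is the winding number of $C$, and $v$ runs over the nodes outside $C$ in the layer that $\varepsilon$ enters. For other pairs set $r(C,C')=0$, and let $r(C)=\sum_{C'}r(C,C')$.

These rates define an irreducible chain on the non-Hamiltonian cycles. Let $\pi$ be its stationary law and $D^*$ the largest depth among its states.

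**Theorem 1 (hopping between cycles).** *There is a constant $\gamma>0$ with the following property. Let the rates be frozen, and let the walker be settled on a non-Hamiltonian cycle $C$.*

*(i) Let $T_C$ be the time until it is settled on a different cycle. Then $r(C)T_C$ converges in law to an exponential variable of mean one. The new cycle is asymptotically independent of $T_C$ and has law $r(C,\cdot)/r(C)+o(1)$. For every disjoint $C'$, $r(C,C')\asymp1/D(C)$.*

*(ii) Suppose $D^*\ll T=O(e^{\gamma\lambda}D^*)$. For every non-Hamiltonian $C'$, the fraction of the next $T$ loops spent settled on $C'$ is*

$$
\pi(C')\,(1+o_P(1)),\qquad\text{with}\qquad \pi(C')\asymp D(C')/D^*.
$$

*The remaining fraction is $o_P(\min\pi)$.*

A Hamiltonian cycle has no disjoint cycle to hop to, so we treat it separately. Let $\mathcal H$ be the event that the first cycle on which the walker settles, after the start or after the reset, is Hamiltonian. From now on we assume $T_1,T_3\to\infty$ and $T_1=O(W_0)$. We will show that

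$$
\mathbb P(\mathcal H^c)\ge(1-h)^2-o(1),\qquad h=\left[\frac{N!}{M!\,N^{N-M}}\right]^L. \tag{10}
$$

For the network of Ref. [4], with $N=12$, $M=2$ and $L=20$, this gives $h<10^{-48}$.

Set $W'=W_0$ if $M=1$, and $W'=\max(W_0,W_2)$ otherwise.

**Theorem 2 (writing).** *Suppose $W_1\gg W_0$, and condition on the first cycle being non-Hamiltonian. At the end of the writing stage:*

*(i) If $T_2\gg W_0$, then $D^*/W_0\to\infty$ in probability.*

*(ii) If $T_2\gg W'$, then with probability tending to one some cycle of winding number one inside $\Gamma_{CG}$ has depth $(1-o(1))W_1$.*

### B. Memory retrieval

We say that retrieval *succeeds* if $\bar d\to0$ in probability, conditionally on $\mathcal H^c$.

**Theorem 3 (retrieval).**

*(i) Let $T_3\le e^{\gamma\lambda}W_0$. Retrieval succeeds if and only if*

$$
T_2\gg W_0,\qquad T_3\gg W_0,\qquad \xi-\kappa_0\tau\to+\infty. \tag{11}
$$

*The last condition is equivalent to $W_1\gg W_0$.*

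*(ii) Suppose $W_1\gg W_0$ and $T_2\gg W'$, and condition on $\mathcal H^c$. After the reset, the walker settles inside $\Gamma_{CG}$ within $O_P(W_0)$ loops. With probability tending to one, the cycle of Theorem 2(ii) has lifetime $1/r\asymp W_1$, and for $W_1\ll T_3\le e^{\gamma\lambda}W_1$,*

$$
\bar d=(1+o_P(1))\sum_C\pi(C)\,d(C),\qquad \sum_C\pi(C)\,d(C)\asymp\frac{W_0}{W_1}. \tag{12}
$$

Since $W_i\asymp e^{\min(\kappa_i\tau,\xi)}$ for $i=0,1$, there are three regimes. The entries below hold up to constant factors.

| Decay time | Recall time | Lifetime | Residual distance |
|---|---|---|---|
| $\tau<\xi/\kappa_1$ | $e^{\kappa_0\tau}$ | $e^{\kappa_1\tau}$ | $e^{-(\kappa_1-\kappa_0)\tau}$ |
| $\xi/\kappa_1<\tau<\xi/\kappa_0$ | $e^{\kappa_0\tau}$ | $e^{\xi}$ | $e^{\kappa_0\tau-\xi}$ |
| $\tau>\xi/\kappa_0$ | no selective recall | $e^\xi$, whether stored or not | $1$ |

The transition to the last, Hebbian, regime has width of order one in $\tau$. Indeed, if $\xi-\kappa_0\bar s_1\to z$, then $W_1/W_0\to1+e^z$. For $\kappa_0=1$, this identifies the estimate $\tau^*=\xi-\frac12$ of Ref. [4] as the centre of the retrieval transition.

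The residual distance is smallest near $\tau=\xi/\kappa_1$. For the rates of Ref. [4], its order there is $(1-p_{sup})^{5/9}$, and the lifetime scales as the recall time to the power $9/4$.

### C. Effect of meta-reinforcement scale and of several stored paths

The criterion (11) does not involve $M$. By Theorem 1, the walker follows a single cycle at almost all times, even though $\Gamma_{CG}$ contains many. This is the asymptotic counterpart of the observation in Ref. [4] that only one exact path is memorised.

For $M\ge2$, the target also contains cycles of winding number $k\ge2$. When written, they have depth $g(\kappa_1\bar s_k)$, which exceeds $W_0$ if $k<\kappa_1/\kappa_0$. For $\kappa_1/\kappa_0=9/4$ this admits $k=2$. Such cycles may account for some of the meta-stable states reported in Ref. [4], although we do not prove this.

Theorem 1 allows arbitrary frozen rates, so it also covers several memories.

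**Corollary 4.** *Give rate $\kappa_1$ to the edges of $Q\ge1$ cycles of winding number one, and rate $\kappa_0$ to all other edges. Suppose $W_1\gg\max(W_0,W_2)$. Then $\pi$ concentrates on the cycles of winding number one formed by the stored edges. Each has weight at least $b$ and lifetime of order $W_1$.*

*If the stored cycles are disjoint, which allows $Q=N$, there are no spurious cycles among these. If they are independent and uniform, the probability of a spurious cycle is at most*

$$
(1+Q/N)^L-1-LQ/N.
$$

*Proof.* The cycles in question have depth $W_1$, and all others have depth at most $\max(W_0,W_2)$. Theorem 1 gives the first claims.

Label each edge of a spurious cycle by a stored cycle containing it. The label changes in $j\ge2$ layers, and in each of them two stored cycles must share a node. This is impossible for disjoint cycles. For random ones it has probability $N^{-j}$, and there are at most $\binom LjQ^j$ labellings. Summing over $j\ge2$ gives the bound. ∎

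### D. Networks of any depth

In the limit (5), Hebbian reinforcement always traps the walker. The next bound takes no limit and covers parameters for which it does not.

**Proposition 5.** *Give rate $\kappa_1$ to one cycle $\Gamma$ of winding number one, and rate $\kappa_0$ to all other edges. Set $\alpha=[1+(N-1)W_0]^{-1}$ and $t_0=\lceil\tau\rceil+2$. At any step of loop $t\ge t_0$ after a reset, the walker is off $\Gamma$ with probability at most*

$$
\frac{\eta}{\alpha^2}+(1-\alpha)^{L(t-t_0)},\qquad \eta=e^{-\xi}+\exp\!\left[-\alpha^2\tau\left(1-e^{-\kappa_1/e}\right)\right]. \tag{13}
$$

*Proof.* Frecencies never exceed $\bar s_1$, so ordinary edges have weights in $[1,W_0]$. Every step therefore lands on $\Gamma$ with conditional probability at least $\alpha$. In each loop after the first, a given edge of $\Gamma$ is thus used with probability at least $\alpha^2$, conditionally on its earlier uses.

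Each use during the last $\lfloor\tau\rfloor+1$ loops contributes at least $1/e$ to its frecency. Hence, for $t\ge t_0$,

$$
\mathbb E[1/w_t^\varepsilon]\le e^{-\xi}+\mathbb E\,e^{-\kappa_1s_t^\varepsilon}\le\eta.
$$

The probability of leaving $\Gamma$ at a given step is then at most $(N-1)W_0\eta\le\eta/\alpha$. The probabilities $u$ of being off $\Gamma$ at successive steps satisfy $u'\le(1-\alpha)u+\eta/\alpha$. Iteration gives (13). ∎

For example, let $\kappa_0\bar s_1\le1$, so that Hebbian reinforcement alone changes no transition probability by more than a factor $e$. If $\xi\gg\ln N$ and $\tau\min(1,\kappa_1)\gg N^2\ln N$, the path is recalled within $t_0+O(N\ln N/L)$ loops, with an error that is small uniformly in $L$. This requires a much larger ratio $\kappa_1/\kappa_0$ than Theorem 3.

## V. Asymptotic behaviour of the dynamics

### A. Capture by a cycle

Let $S$ be the first time such that, for the following $m+N$ loops, the walker uses only the outgoing edges that were heaviest at time $S$. Ties are broken by a fixed rule. Following one prescribed edge per node leads to a cycle within $N$ loops. The walker is therefore settled at the stopping time $S+m+N$.

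**Lemma 6.** *Let the rates be admissible. Suppose that at time zero each node has at most one outgoing edge of frecency above 2. There is a constant $b_0>0$ such that $\mathbb P(S>n)\le Ke^{-bn}$ for all $n\le b_0\lambda$.*

*Proof.* Put

$$
\rho=\frac{\kappa_1}{\kappa_0},\qquad \beta=\frac{\kappa_0}{2eN},\qquad V_t=\sum_\varepsilon\kappa_t^\varepsilon .
$$

The total growth of $V_t$ is at most $V^*=LN^2(\kappa_1-\kappa_0)$. Take $b_0$ small enough that $2\kappa_1\rho n\le\min(\beta\tau,\xi/2)$. Fix $B\in[2,n]$, to be chosen below.

*Trials.* We divide time into successive trials. In a trial starting at $t\le n$, call the heaviest outgoing edge of each node at time $t$ its *leader*, and the others its *rivals*. The trial ends in one of three ways:

- It is a *miss*, of duration $j+1$, if a rival is used in loop $t+j$.
- It is *interrupted*, with duration $j\ge1$, if $\rho(t+B)(V_{t+j}-V_t)>\beta j$ at the start of loop $t+j$.
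- It *succeeds* if neither happens for $m+N$ loops. In that case $S\le t$.

*Bound on the rivals.* At time $t$, all but one of the outgoing edges of a node have frecency at most $t+2$. If the exception is a rival, comparison with the leader bounds its frecency by $\rho(t+2)$. Thus every rival has frecency at most $\rho(t+B)$.

Consider a step in loop $t+j$ of a running trial. Let $x_0$ be the value of $\kappa s$ at time $t$ for the leader of the current node. The current value $x'$ of $\kappa s$ for any rival satisfies

$$
x'\le q^jx_0+\beta\min(j,\tau),\qquad x'\le\xi/2.
$$

For the first bound, the increase due to changing rates is at most $\beta j$, because the trial has not been interrupted. It is also at most $\kappa_1\rho(t+B)\le\beta\tau$. The second bound follows from $\kappa_1\rho(t+B)\le\xi/2$.

*Bound on the leader.* The path of leaders has a transient and a period whose sum is at most $N$ loops. The current leader has therefore been used at least $\min(j,\tau)/N-1$ times in the last $\min(j,\tau)$ loops. Each use contributes at least $1/e$ to its frecency. Its value of $\kappa s$ thus satisfies

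$$
x\ge q^jx_0+2\beta\min(j,\tau)-\kappa_0.
$$

By (3), the odds of a miss at this step are at most

$$
\theta_j=N\left(e^{\kappa_0-\beta\min(j,\tau)}+e^{-\xi/2}\right). \tag{14}
$$

By (5), $\sum_{j\le2m}\theta_j\le K$. A trial therefore ends without a miss with conditional probability at least a constant $p_0>0$, since $\prod_j(1+\theta_j)^{-L}\ge e^{-LK}$.

Let $\Delta$ be the duration of the trial, capped at $n+1$. For $0\le u\le\beta/2$,

$$
\mathbb E[e^{u\Delta}-1;\ \text{miss}]\le u\sum_{j<m+N}L\theta_j(j+1)e^{\beta\min(j+1,n+1)/2}\le K_2u. \tag{15}
$$

Here $K_2$ is a constant, because $n+1\le\tau$, $\beta(n+1)\le\xi/2$ and $\ln\tau=o(\xi)$.

*A supermartingale.* Choose

$$
K_3=2K_2/p_0,\qquad K_1=\rho(1+K_3)/\beta,\qquad \zeta=\min(\beta/2,1/K_3).
$$

At the starting time $t$ of each trial, define

$$
Z=\exp\left\{\zeta B\left[\ln\!\left(1+\frac{\min(t,n+1)}B\right)-K_1(V_t-V_0)\right]\right\}.
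$$

Set $Z=0$ after a success, and stop at the first starting time beyond $n$.

Put $u=\zeta B/(t+B)\le\zeta$. A miss multiplies $Z$ by at most $e^{u\Delta}$. An interruption of duration $j$ multiplies it by at most $e^{uj(1-K_1\beta/\rho)}\le e^{-K_3u}$. The expected multiplier is therefore at most

$$
1+K_2u-p_0\left(1-e^{-K_3u}\right)\le1+K_2u-\tfrac12p_0K_3u=1.
$$

Thus $Z$ is a nonnegative supermartingale starting at 1.

Finally, take $B=ne^{-K_1V^*-1}$. On $\{S>n\}$ the final value of $Z$ is at least $e^{\zeta B}$, so $\mathbb P(S>n)\le e^{-\zeta B}$. The finitely many $n$ for which $B<2$ are covered by increasing $K$. ∎

We also need the following consequence of the same estimates.

**(F)** *Suppose the walker stands on a cycle $C'$, and all edges leaving the nodes of $C'$ have frecency at most $\delta$. Then it follows $C'$ for $2m$ loops with probability at least $b$.*

Indeed, while it does so, the competing edges have weight at most 2. In the $j$-th full loop, the edge of $C'$ has $\kappa s\ge2\beta\min(j,\tau)-\kappa_0$. The odds of leaving are at most $2\theta_j$ per step, and these have a bounded sum.

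### B. The effect of one mistake

An *episode* starts with the walker settled on a cycle $C$. It first waits until a loop containing a *slip*, meaning a step along an edge outside $C$.

At the end of that loop, all edges outside $C$ have frecency at most $1+\delta$, so Lemma 6 applies. We measure $S$ from there and end the episode at $S+m+N$. We call the episode *regular* if $S\le n_0=\lfloor b_0\lambda\rfloor$. A regular episode lasts at most $2m$ loops beyond its wait.

**Lemma 7.** *Let the rates be admissible, and take $b_0$ small enough.*

*(a) During the wait, a slip at $\varepsilon\in C$ into any specified other node has probability $(1+o(1))/W^\varepsilon(C)$, evaluated at the current rates.*

*(b) Given the slip, the episode is regular with probability $1-O(e^{-b\lambda})$. It then ends on $C$ or on a cycle disjoint from $C$.*

*(c) The episode ends on any specified cycle disjoint from $C$ with probability at least $b$.*

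*(d) For frozen rates, a slip into $v$ leads to $C'$ with probability $a(v;C,C')+o(1)$.*

*Proof.* Part (a) follows from the frecency bounds of Sec. III A and $(\ln g)'<1$.

The probability in (b) comes from Lemma 6. Up to time $n_0$, the edges of $C$ have frecency at least $q^{n_0+1}(\bar s_k-\delta)\ge\tau/(2N)$. All other edges have frecency at most $n_0+2$. For small $b_0$, the heaviest edge at each node of $C$ is therefore still the edge of $C$. Any cycle of heaviest edges either equals $C$ or avoids it.

For (c), part (a) shows that the slip lands on a specified disjoint cycle with probability at least $1/N$. Now apply (F) and (b).

For (d), we have $q\to1$, $\delta\to0$, and $g(x)\to e^x$ on bounded sets. Over any fixed number of loops after the slip, the law of the walk therefore converges to that of the auxiliary walk, uniformly in the rates.

On $\{S\le n\}$, the walker follows a single cycle from loop $n+N$ to loop $m$. Passing to the limit, the auxiliary walk follows a single cycle forever after loop $n+N$, with probability at least $1-Ke^{-bn}$. In particular, it is captured almost surely.

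For both walks, the outcome is thus determined by the first $n+2N$ loops, except with probability $Ke^{-bn}$. The outcome probabilities differ by at most $2Ke^{-bn}+o(1)$. Letting $n\to\infty$ proves (d). ∎

Every non-Hamiltonian cycle is disjoint from some cycle of winding number one. Since $N\ge3$, any two cycles of winding number one are both disjoint from a third. Lemma 7(c) therefore gives:

**(G)** *From any non-Hamiltonian cycle, four episodes lead to any specified non-Hamiltonian cycle with probability at least $b$.*

Choose $\gamma$ smaller than the exponent in Lemma 7(b). Among $O(e^{\gamma\lambda})$ episodes, all are regular with probability tending to one. To use conditional estimates freely, we restart the process in a settled state on its previous cycle whenever an episode is irregular. This changes the probabilities below by $o(1)$.

*Proof of (10).* Lemma 6 applies at the start and after the reset. As in Lemma 7(d), the first cycle has, up to $o(1)$, the law of the final cycle of the auxiliary walk with no cycle $C$ imposed. At the start, this uses $T_1\to\infty$.

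The auxiliary walk can be generated from independent sequences of choices, one for each node, as in the urn constructions of Ref. [5]. At a node outside $\Gamma_{CG}$ all rates are equal. Its sequence therefore ends by repeating any specified edge with probability at most $1/N$.

A Hamiltonian final cycle requires the $N-M$ such nodes in each layer to end on distinct destinations. This has probability at most $h$. Applying the bound at the start, and conditionally at the reset, gives (10). ∎

### C. Proof of Theorem 1

Define the slip rate

$$
\nu(C)=\frac{N-1}k\sum_{\varepsilon\in C}\frac1{W^\varepsilon(C)}\asymp\frac1{D(C)}.
$$

By Lemma 7(a), a slip occurs during one turn of $C$ with probability $(1+o(1))k\nu(C)\to0$. If $X$ is the wait, $\nu(C)X$ is therefore asymptotically exponential of mean one, and asymptotically independent of the slip. Moreover,

$$
\mathbb EX=\frac{1+o(1)}{\nu(C)},\qquad \mathbb EX^2=O(\nu(C)^{-2}). \tag{16}
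$$

The rest of the episode takes at most $2m\ll D(C)$ loops.

By Lemma 7(a,d), the episode ends on $C'$ with conditional probability $P(C,C')+o(1)$, where

$$
P(C,C')=\frac{r(C,C')}{\nu(C)}\quad(C'\ne C),\qquad P(C,C)=1-\frac{r(C)}{\nu(C)}.
$$

Lemma 7(c) gives $P(C,C')\ge b$ for disjoint cycles, and hence $r(C,C')\asymp1/D(C)$. The number of episodes until the cycle changes is asymptotically geometric, with parameter $r(C)/\nu(C)\ge b$. A geometric sum of independent exponentials is exponential, which proves (i).

For (ii), (G) shows that every entry of $P^4$ is at least $b$. The stationary law $\mu$ of $P$ thus satisfies $\mu\ge b$. The balance equations give $\pi(C)\propto\mu(C)/\nu(C)$, and so $\pi(C)\asymp D(C)/D^*$.

Fix $C'$. The bound on $P^4$ makes the function

$$
\phi=\sum_{i\ge0}\left[P^i\mathbf 1_{C'}-\mu(C')\right]
$$

uniformly bounded. It satisfies $\phi-P\phi=\mathbf 1_{C'}-\mu(C')$. Let $C_i$ be the cycle at the start of episode $i$. Then

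$$
\sum_{i<J}\left[\mathbf 1_{C'}(C_i)-\mu(C')\right]
$$

is a martingale with bounded increments, plus $O(1)+o(J)$. As $J\to\infty$, the number of episodes starting on $C'$ is therefore $J\mu(C')(1+o_P(1))$.

By (16) and Chebyshev's inequality for martingales, their total wait is

$$
J\,\frac{\mu(C')}{\nu(C')}\,(1+o_P(1)).
$$

All time outside the waits amounts to at most $2mJ\ll J\min_CD(C)$.

Apply these estimates with $J=(1\pm\eta)T/\sum_C[\mu(C)/\nu(C)]$, rounded to an integer, for a fixed small $\eta>0$. Both values are of order $T/D^*$. With probability tending to one, time $T$ lies between the ends of the two corresponding episodes. Accumulated waits increase with $J$, so letting $\eta\to0$ proves (ii). ∎

### D. Proof of Theorem 2

We may let writing continue indefinitely, and show that the required depth is reached before $T_1+T_2$.

Every cycle of winding number one has depth at least $W_0$. By (G) and Lemma 7(a), each block of five episodes contains a wait of at least $W_0$ loops with conditional probability at least $b$. Since $T_1=O(W_0)$, only $O_P(1)$ episodes begin before $T_1$.

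Let $\sigma\ge T_1$ be the first time at which the walker is settled on a cycle of winding number one inside $\Gamma_{CG}$. By (G), this occurs within $O_P(1)$ further episodes.

With probability $1-O(m/W_0)$, the walker stays on that cycle for another $m$ loops. Throughout this period, each of its edges exceeds $w_{min}$ and is the heaviest in its group. By (4), its variable $y$ gains at least $c/M^2$ whenever $\chi=1$. With probability tending to one, all $L$ edges therefore reach $y\ge cp_{mr}m/(2M^2)$.

Since $\kappa_1-\kappa\le2(\kappa_1-\kappa_0)e^{-y}$, we obtain $(\kappa_1-\kappa)\bar s_1\to0$. The cycle thus has depth $(1-o(1))W_1$ at time $\sigma+m$. Depths never decrease afterwards.

Between $T_1$ and $\sigma$, the walker waits only on cycles of depth at most $W'$. Hence $\sigma-T_1=O_P(W')$, which proves (ii).

For (i), choose $\Lambda\to\infty$ such that $\Lambda W_0\ll\min(T_2,W_1)$. As long as every depth is below $\Lambda W_0$, a slip occurs in each $N$ loops of waiting with probability at least $b/(\Lambda W_0)$. Within $O_P(\Lambda W_0)$ loops of $T_1$, either some depth reaches $\Lambda W_0$ or time $\sigma+m$ occurs. In both cases $D^*\ge\Lambda W_0$ before writing ends, with probability tending to one. ∎

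### E. Proof of Theorem 3

By (3), $W_1\gg W_0$ holds exactly when $\xi-\kappa_0\tau\to+\infty$. After the reset the rates are frozen, and we condition on their values.

*Sufficiency.* Take $J=\lceil A(1+T_3/D^*)\rceil$ episodes, with $A$ a large constant. By (G), each block of five contains a wait of at least $D^*$ with conditional probability at least $b$. The probability that these episodes last less than $T_3$ therefore tends to zero as $A\to\infty$, uniformly in the other parameters.

Each episode contributes on average $O(W_0)$ loops with $d_t>0$. This is because cycles not contained in $\Gamma_{CG}$ have depth at most $W_0$, and $2m\ll W_0$. The initial capture adds at most $2m$ loops, with probability tending to one. Markov's inequality gives

$$
\bar d=O_P\!\left(\frac{W_0}{T_3}+\frac{W_0}{D^*}\right). \tag{17}
$$

Under (11), this tends to zero by Theorem 2(i).

*Necessity.* If (11) fails, one of three cases holds along a subsequence.

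First, suppose $T_3=O(W_0)$. Fix a cycle of winding number one that avoids $\Gamma_{CG}$. The first step after the reset lands on it with probability $1/N$. By (F) and Lemma 7(a), the walker then settles on it and stays throughout recall with probability bounded away from zero. On this event $\bar d\ge1/2$.

Second, suppose $T_2=O(W_0)$. With probability $1/N$, the last step of the very first loop lands on a specified cycle of winding number one that avoids $\Gamma_{CG}$. With probability bounded away from zero, the walker then follows it until $T_1+T_2$.

On this event every target edge has frecency at most $q^{t-1}$. It is below the activation threshold throughout writing, so all rates remain $\kappa_0$.

After the reset, the process is then invariant under permutations of the nodes within each of the layers $2,\dots,L$. This remains true on conditioning on a non-Hamiltonian first cycle. The conditional mean of $\bar d$ is therefore at least $(L-1)/L$. Since $\bar d\le2$, it cannot tend to zero in probability.

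Third, suppose $W_1=O(W_0)$ and $T_3\gg W_0$. Then $D^*$ is of order $W_0$, and Theorem 1(ii) applies. Any cycle of winding number one that avoids $\Gamma_{CG}$ occupies a fraction of time bounded away from zero.

In each case the failure has probability bounded away from zero conditionally on $\mathcal H^c$. This proves (i).

*The quantitative statement.* By (G), the walker settles inside $\Gamma_{CG}$ within $O_P(1)$ episodes. All earlier waits have mean $O(W_0)$, which gives the recall time.

Theorem 2(ii) gives $D^*=(1-o(1))W_1$. The lifetime and the first relation in (12) then follow from Theorem 1.

Cycles inside $\Gamma_{CG}$ have $d(C)=0$, and all others have $\pi(C)=O(W_0/W_1)$. A cycle of winding number one that avoids $\Gamma_{CG}$ has $d(C)\ge1$ and $\pi(C)\asymp W_0/W_1$. This proves the second relation in (12). ∎

## VI. Conclusion

We have proved that the meta-plastic walk of Ref. [4] retrieves an erased path, and determined exactly when it does so in the limit (5). Two weights control the outcome. The ordinary weight $W_0$ sets the time needed to leave a wrong cycle, and the meta-reinforced weight $W_1$ sets the lifetime of the stored one. Retrieval fails once the Hebbian term saturates, because the two times become comparable.

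The results have three limits of scope. First, the asymptotic theorems hold at fixed network size, with constants that may depend exponentially on $L$. Second, the simulations of Ref. [4] have $\tau$ comparable to $N$. Our limit does not describe their failure at $\tau=4$ or their dependence on $c$, and our first two regimes are distinguished by saturation rather than by the value of $c$ required. Third, the time averages are controlled only up to $e^{\gamma\lambda}$ times the longest lifetime in the chain, and outside the event $\mathcal H$. The behaviour at still longer times, when rare captures by Hamiltonian cycles may matter, remains open.

## References

[1] D. O. Hebb, *The Organization of Behavior* (Wiley, New York, 1949).

[2] S. Fusi, P. J. Drew and L. F. Abbott, Cascade models of synaptically stored memories, Neuron **45**, 599 (2005).

[3] M. K. Benna and S. Fusi, Computational principles of biological memory, arXiv:1507.07580.

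[4] G. Zanardi, P. Bettotti, J. Morand, L. Pavesi and L. Tubiana, Meta-plasticity and memory in multi-level recurrent feed-forward networks, arXiv:2403.13967.

[5] B. Davis, Reinforced random walk, Probab. Theory Relat. Fields **84**, 203 (1990).

[6] V. Limic and P. Tarrès, Attracting edge and strongly edge reinforced walks, arXiv:math/0604200.

[7] D. Erhard, T. Franco and G. Reis, The directed edge reinforced random walk: the ant mill phenomenon, arXiv:1911.07295.

[8] R. Pemantle and B. Skyrms, Network formation by reinforcement learning: the long and medium run, arXiv:math/0404106.

[9] K. Xu and S.-Y. Yun, Reinforcement with fading memories, arXiv:1907.12227.

[10] J. Moran, A. Fosset, D. Luzzati, J.-P. Bouchaud and M. Benzaquen, By force of habit: self-trapping in a dynamical utility landscape, Chaos **30**, 053123 (2020).

[11] J.-P. Bouchaud, Weak ergodicity breaking and aging in disordered systems, J. Phys. I France **2**, 1705 (1992).

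[12] J. Beltrán and C. Landim, Tunneling and metastability of continuous time Markov chains, J. Stat. Phys. **140**, 1065 (2010).
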